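\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\diff}{\operatorname{Diff}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{\bar{\mathfrak a}}

\begin{document}

\title[Blow-ups and diffeomorphisms of rational surfaces]
{Blow-ups and diffeomorphisms \\ of rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Let $S^2\subset \R^3$ be the unit sphere and $P$ a real polynomial in one
variable. The {\it twisting map}
$$
(x+iy,\,z)\mapsto \Bigl(\frac{1+iP(z)}{1-iP(z)}\,(x+iy),\ z\Bigr)
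$$
rotates each horizontal circle by an angle that depends on its height.
Both this map and its inverse are given by rational functions without poles
on $S^2$. If it fixes a point $p$, then it also acts on the blow-up $B_pS^2$,
which is the real projective plane.

The purpose of this note is to show that maps of this kind, together with an
induction on the number of blow-ups, give a short proof of the density theorem
of Koll\'ar and Mangolte.

By a {\it rational surface} we mean a compact, smooth, real algebraic surface
that is birational to $\PP^2$ over $\R$, viewed as its set of real points.
An {\it isomorphism} is a birational map that, along with its inverse, is
defined at every real point. The isomorphisms of $R$ with itself form the group
$\aut(R)$. All spaces of maps and of vector fields carry the
$C^\infty$-topology.

\begin{thm}[{\cite[Thm.~4]{km}}]\label{main.thm}
For every rational surface $R$ and distinct points $q_1,\dots,q_n\in R$, the
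automorphisms of $R$ that fix each $q_i$ are dense among the diffeomorphisms
of $R$ that fix each $q_i$.
\end{thm}

The induction becomes easier if the source and the target are allowed to
differ, so we prove the theorem in the following form.

\begin{thm}\label{two.surf.thm}
Let $\phi\colon R\to R'$ be a diffeomorphism of rational surfaces and
$q_1,\dots,q_n\in R$ distinct points. Then $\phi$ is a limit of isomorphisms
$\Phi_k\colon R\to R'$ such that $\Phi_k(q_i)=\phi(q_i)$ for all $i,k$.
\end{thm}

This also contains the theorems that diffeomorphic rational surfaces are
isomorphic \cite{bh} and that $\aut(R)$ is $n$-transitive for every $n$
\cite{hm}. Neither is used in the proof.

\begin{say}[The original proof]
To our knowledge, the only earlier proof of (\ref{main.thm}) is the one in
\cite{km}; see \cite{man} for a survey. It starts from the Lie-theoretic results
of Lukacki{\u\i} on the sphere and the torus \cite{luk1,luk2} and from the
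transitivity theorem of \cite{hm}. For non-orientable surfaces it takes the
generators of the marked mapping class group from \cite{lic,chi,kor} and
changes them using the lantern relation. The new generators are then realized
by automorphisms, the harder ones by comparing pictures of curves under
Dehn twists and under Cremona transformations.

Here none of these ingredients is needed. The sphere and the torus are treated
together by one commutator formula. In place of generators of the mapping
class group, we factor a diffeomorphism into maps that each carry one
exceptional curve onto another. Up to isotopy, such a map comes from surfaces
of lower genus. The results of \cite{km} on generation by Cremona
transformations are separate statements, and we do not reprove them.
\end{say}

\begin{say}[Sources of the methods]
Twisting maps, and the idea of moving the center of a blow-up off an earlier
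exceptional curve, come from \cite{bh,hm}. Correcting an approximation at marked
points and working locally on several blow-downs are ideas of \cite{km}.
The passage from shears to all vector fields, and then to isotopies by Euler's
method, follows the pattern of Anders\'en--Lempert theory \cite{al,kk};
see \cite{dhkw} for its use in approximating real diffeomorphisms by
holomorphic automorphisms.

Proposition \ref{chain.prop} is a variant of known connectivity results for
one-sided curves \cite{ak} and arcs \cite{wahl}. We prove it by the usual
surgery on curves, which goes back to Lickorish; compare \cite{lic,kuno}.
Lifting mapping classes to a blow-up is also a familiar tool in topology
\cite{sze}. What seems to be new is the use of such chains of curves to prove
(\ref{two.surf.thm}) by induction, and the short argument for
(\ref{base.prop}).
\end{say}

\begin{say}[Results that we assume]\label{facts}
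We write $B_pS$ for the blow-up of $S$ at a real point $p$, and $E_p$ for its
exceptional curve. Besides the classification of closed surfaces and basic
differential topology \cite{hir}, we use three classical facts.
\begin{enumerate}
\item A rational surface is isomorphic to the torus $T:=S^1\times S^1$ or to a
surface obtained from $S^2$ by successively blowing up real points. This goes
back to Comessatti \cite{com} and follows from the theory of minimal models;
see \cite[Thm.~3.1]{bh} or \cite[Sec.~2]{man}. Stereographic projection
identifies $B_pS^2$ with $\R\PP^2$ and $E_p$ with a line.

Thus a rational surface is $S^2$, $T$, $\R\PP^2$, or it is non-orientable of
genus $g\geq 2$ and equal to $B_pS$, where $S$ is rational and non-orientable
of genus $g-1$.

\item Every diffeomorphism of $S^2$, $T$ or $\R\PP^2$ is isotopic to an element
of $O(3)$, to an element of $GL(2,\Z)$ or to the identity, respectively
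\cite{sma,eps,ee}. These are all automorphisms: $GL(2,\Z)$ acts on
$T=(|u|=|v|=1)\subset{\mathbb C}^2$ by $(u,v)\mapsto (u^av^b,u^cv^d)$.

\item A diffeomorphism $\phi\colon (S,p)\to (S',p')$ lifts to a diffeomorphism
$B_pS\to B_{p'}S'$, and isomorphisms lift to isomorphisms. Lifting is continuous
and preserves smooth families. Vector fields that vanish at $p$ also lift
continuously. (The analytic assertions are seen in the charts
$(x,u)\mapsto (x,xu)$, where they come down to dividing by $x$ a smooth function
that vanishes along $x=0$.)
\end{enumerate}
\end{say}

\begin{say}[Plan of the proofs]
In Section \ref{sec.fields} we show that, on the sphere and the torus, every
vector field is a limit of velocities of paths of automorphisms. In Section
\ref{sec.identity} this is extended to all rational surfaces; it takes care of
the identity component and of the marked points. Section \ref{sec.curves} is
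purely topological and connects one-sided curves by chains of disjoint ones.
The induction on the genus is carried out in Section \ref{sec.induction}.
\end{say}

\section{Vector fields on the sphere and the torus}\label{sec.fields}

\begin{defn}
A {\it path} on a rational surface $R$ is a family $g_t\in\aut(R)$, defined for
small $|t|$, such that $g_0=\id$ and $(t,x)\mapsto g_t(x)$ is $C^\infty$.
Its {\it velocity} is the vector field $\partial_tg_t|_{t=0}$. Let $\fa(R)$ be
the set of all velocities and $\fb(R)$ its closure. Paths can be composed,
rescaled in time and conjugated, so $\fa(R)$ and $\fb(R)$ are
$\aut(R)$-invariant vector spaces. We say that $R$ has {\it enough paths} if
$\fb(R)$ contains every smooth vector field.
\end{defn}

\begin{prop}\label{base.prop}
The sphere and the torus have enough paths.
\end{prop}

\begin{proof}
Let $R$ be $S^2\subset\R^3$ or $T\subset \R^4$, with ambient coordinates $x_j$.
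On the sphere let $\theta$ be the longitude and $z$ the height. On the torus
let $\theta,z$ be the two angles. In both cases $\omega=d\theta\wedge dz$ is
the standard area form. For $H\in C^\infty(R)$, define the vector field $X_H$ by
$\omega(X_H,\cdot)=dH$.

{\it Step 1: $X_H\in\fb(R)$ for every $H$.}
Let $F(z)$ be a real polynomial (on the torus, a trigonometric polynomial).
Rotating each circle $z=\text{const}$ by the unit complex number
$$
\frac{2+itF'(z)}{2-itF'(z)}
$$
gives a path with velocity $F'(z)\,\partial_\theta=X_{F(z)}$. Now conjugate by
$SO(3)$ or $SL(2,\Z)$, which preserve $\omega$. On the sphere we get
$X_H\in\fa(R)$ whenever $H$ is a power of a linear form, and these span all
polynomials. On the torus we get it for $H=\cos(m\theta+nz)$ and
$H=\sin(m\theta+nz)$ with $m,n\in\Z$. In both cases the span is dense in
$C^\infty(R)$.

{\it Step 2: $x_jX_H\in\fb(R)$ for every $j$ and $H$.}
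If a path $g_t$ has velocity $V$, then
$[V,X_H]=\partial_t(g_t^*X_H)|_{t=0}$ lies in $\fb(R)$ by Step 1. Contracting
with $\omega$ and using $\iota_{[V,X]}=L_V\iota_X-\iota_XL_V$, we find that
$$
[V,X_H]=X_{V(H)}-(\dv V)\,X_H.
$$
Hence $(\dv V)X_H\in\fb(R)$. On the unit sphere $S^k$, the M\"obius
transformations
$$
(x_1,\dots,x_{k+1})\mapsto
\frac{\bigl(x_1+t,\ \sqrt{1-t^2}\,x_2,\ \dots,\ \sqrt{1-t^2}\,x_{k+1}\bigr)}{1+tx_1}
$$
have velocity $\operatorname{grad}x_1$, whose divergence is $-kx_1$. The same
holds for the other coordinates. Apply this to $S^2$ or to each factor of $T$.

{\it Step 3.} Every smooth 1-form on $R$ can be written as $\sum H_j\,dx_j$
with $H_j\in C^\infty(R)$. Thus every vector field has the form
$$
\sum H_jX_{x_j}=\sum\bigl(X_{x_jH_j}-x_jX_{H_j}\bigr),
$$
and the right hand side is in $\fb(R)$ by the first two steps.
\end{proof}

\section{The identity component}\label{sec.identity}

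We first observe that paths let us move finitely many points at will.

\begin{lem}\label{move.lem}
Assume that $R$ has enough paths and let $q=(q_1,\dots,q_n)$ be distinct points
of $R$. For $y\in R^n$ near $q$ there are automorphisms $h_y$, depending
smoothly on $y$, such that $h_q=\id$ and $h_y(q_i)=y_i$ for every $i$.
\end{lem}

\begin{proof}
The evaluation map $\fa(R)\to\bigoplus T_{q_i}R$ is linear with dense image,
hence onto. Choose paths $g^1,\dots,g^{2n}$ whose velocities map to a basis.
Then
$(t_1,\dots,t_{2n})\mapsto g^1_{t_1}\circ\cdots\circ g^{2n}_{t_{2n}}(q)$
is a local diffeomorphism at $0$, and we use its inverse.
\end{proof}

\begin{prop}\label{enough.prop}
Every rational surface has enough paths.
\end{prop}

\begin{proof}
We claim that if $S$ has enough paths, then $\fb(B_pS)$ contains every vector
field $X$ that vanishes near $E_p$. View $X$ as a field on $S$, and choose
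paths $g^k_t$ on $S$ with velocities $X_k\to X$. Take $h_y$ as in
(\ref{move.lem}) for the single point $p$. The path
$$
h^{-1}_{g^k_t(p)}\circ g^k_t
$$
fixes $p$. Its velocity is $X_k-\Lambda\bigl(X_k(p)\bigr)$, where the linear map
$\Lambda$ is the derivative of $y\mapsto h_y$ at $p$. These velocities still
converge to $X$, since $X_k(p)\to 0$. Lifting the paths to $B_pS$ by
(\ref{facts}.3) proves the claim.

By a partition of unity, it follows that $R$ has enough paths as soon as it
has several blow-downs to surfaces with enough paths, such that the exceptional
curves have no common point.

By (\ref{facts}.1) and (\ref{base.prop}) we may assume that $R$ is
non-orientable, and we use induction on its genus $g$. If $g=1$, every line in
$R=\R\PP^2$ is the exceptional curve of a blow-down to $S^2$, and we take the
three coordinate lines. If $g\geq2$, write $R=B_pS$ and $S=B_qZ$. By induction
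and (\ref{move.lem}), an automorphism of $S$ moves $p$ off $E_q$, so we may
assume that $p\notin E_q$. Then $R=B_{p,q}Z$ blows down to $B_pZ$ and to $B_qZ$.
Both are non-orientable of genus $g-1$, and the two exceptional curves are
disjoint.
\end{proof}

\begin{prop}\label{identity.prop}
On a rational surface $R$, every diffeomorphism that is isotopic to the
identity is a limit of automorphisms.
\end{prop}

\begin{proof}
Let $\phi_t$, $0\leq t\leq1$, be an isotopy starting at the identity, generated
by the vector fields $X_t$. By (\ref{enough.prop}) and a partition of unity
$\{\lambda_j\}$ on $[0,1]$, we can approximate $X_t$, uniformly in $t$, by finite
sums $\sum\lambda_j(t)V_j$ with $V_j\in\fa(R)$. The flow depends continuously
on the field, so we may assume that $X_t$ is such a sum. Choose paths $g^j$ with
velocities $V_j$ and set
$$
G_{t,s}:=g^1_{s\lambda_1(t)}\circ\cdots\circ g^m_{s\lambda_m(t)},
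\qquad
\Phi_N:=G_{\frac{N-1}N,\frac1N}\circ\cdots\circ
G_{\frac1N,\frac1N}\circ G_{0,\frac1N}.
$$
The smooth families $G_{t,s}$ and $\phi_{t+s}\circ\phi_t^{-1}$ agree to first
order in $s$ at $s=0$. So the automorphisms $\Phi_N$ are an Euler scheme for
$\phi_1$, and they converge to it by the usual estimate, which we recall.

For a constant $C$ independent of $t$ and $N$, the map $G_{t,1/N}$ is
$(1+C/N)$-Lipschitz and lies within $C/N^2$ of $\phi_{t+1/N}\circ\phi_t^{-1}$.
Hence the uniform distance $e_k$ between $\phi_{k/N}$ and the composite of the
first $k$ steps satisfies
$$
e_{k+1}\leq(1+C/N)e_k+C/N^2,\qquad\text{so}\qquad e_k\leq (e^C-1)/N
\quad\text{for } k\leq N.
$$
For convergence in $C^r$, let the two families act by composition on the
manifold of $r$-jets of maps $R\to R$. They are smooth there and still agree
to first order in $s$. The same estimate holds in a compact neighborhood of the
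set of $r$-jets of the $\phi_t$, and it shows that for large $N$ the scheme
never leaves this neighborhood.
\end{proof}

Call a diffeomorphism between rational surfaces {\it approximable} if it is a
limit of isomorphisms. A composite of approximable maps is approximable.

\begin{cor}\label{approx.cor}
Let $\phi\colon R\to R'$ be approximable.
\begin{enumerate}
\item Every diffeomorphism isotopic to $\phi$ is approximable.
\item Given distinct points $q_1,\dots,q_n\in R$, the approximating isomorphisms
can be chosen to agree with $\phi$ at every $q_i$.
\item For every $p\in R$, the lift $B_pR\to B_{\phi(p)}R'$ is approximable.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from (\ref{identity.prop}). For (2), take isomorphisms
$\Phi_k\to\phi$. The $n$-tuples $y^k:=\Phi_k^{-1}\phi(q)$ tend to $q$, and we
replace $\Phi_k$ by $\Phi_k\circ h_{y^k}$, with $h_y$ as in (\ref{move.lem}).
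Part (3) follows from (2) and (\ref{facts}.3).
\end{proof}

\section{Chains of one-sided curves}\label{sec.curves}

In this section $M$ is a closed, connected, non-orientable surface. A
{\it curve} is a smooth simple closed curve. It is {\it one-sided} if its
tubular neighborhood is a M\"obius band.

\begin{defn}\label{adj.defn}
A one-sided curve is {\it admissible} if its complement is non-orientable.

If $a,b$ are disjoint one-sided curves, let $M_{a,b}$ be the closed surface
obtained by replacing their tubular neighborhoods with discs. We call $a$ and
$b$ {\it adjacent} if $M_{a,b}$ is non-orientable, a sphere or a torus. In this
case $M_{a,b}$ is diffeomorphic to a rational surface $Z$. Hence there are
distinct points $x,y\in Z$ and a diffeomorphism
$$
\psi\colon M\to B_{x,y}Z\qquad\text{such that}\qquad
\psi(a)=E_x,\quad \psi(b)=E_y.
$$
\end{defn}

\begin{say}[Homology classes]\label{homology.say}
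We use the same letter for a curve and for its class in $H_1(M,\Z/2)$. Let $w$
be the Poincar\'e dual of the first Stiefel--Whitney class. A curve $c$ is
one-sided iff $w\cdot c=1$, and $c\cdot c=w\cdot c$.

Let $A$ be a curve, or the union of two curves meeting transversally in one
point. By the duality $H^1(M,M\setminus A)\cong H_1(A)$ with $\Z/2$
coefficients, $M\setminus A$ is orientable iff $w$ is in the span of the curves
that make up $A$. In particular, a one-sided curve is admissible iff its class
is not $w$.
\end{say}

\begin{prop}\label{chain.prop}
Let $a,b\subset M$ be admissible curves that meet transversally. Then there are
one-sided curves $a=c_0,c_1,\dots,c_m=b$ such that $c_{i-1}$ and $c_i$ are
adjacent for every $i$.
\end{prop}

\begin{proof}
We use induction on $n:=|a\cap b|$.

{\it Case $n=0$.} If $a,b$ are not adjacent, then $M_{a,b}$ is orientable of
genus at least 2. Cut it along a curve into two pieces of positive genus, each
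containing one of the two discs. This cuts $M$ into non-orientable pieces
$M'\supset a$ and $M''\supset b$ of genus at least 3. Choose one-sided curves
$a'\subset M'$ and $b'\subset M''$ such that $M'\setminus a'$ and
$M''\setminus b'$ are non-orientable. In the chain
$$
a,\quad b',\quad a',\quad b
$$
any two consecutive curves lie in different pieces, and their complement
contains $M'\setminus a'$ or $M''\setminus b'$. So they are adjacent.

{\it Case $n=1$.} We have $w\neq a,b$ by assumption, and $w\neq 0,\,a+b$ since
$w\cdot a=1$ while $(a+b)\cdot a=0$. By (\ref{homology.say}), the complement of
$a\cup b$ contains a one-sided curve $c$. It is admissible, because its
complement contains $a$. Apply the first case to $a,c$ and to $c,b$.

{\it Case $n\geq2$.} The points of $a\cap b$ cut $b$ into arcs
$\beta_1,\dots,\beta_n$. Each $\beta_i$ can be closed up by either of two arcs
of $a$. The two resulting simple loops add up to $a$ in homology, so exactly
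one of them is one-sided. Call it $d_i$.

We claim that $d_i\neq w$ for some $i$. The cycle $b+\sum d_i$ is supported on
$a$, so otherwise $b=nw+\epsilon a$ for some $\epsilon\in\Z/2$. Intersecting
with $a$ gives $n\equiv n+\epsilon \pmod 2$. Thus $b=nw$, which is $0$ or $w$,
and $b$ is not admissible, a contradiction.

Fix such an $i$ and write $d_i=\alpha\cup\beta_i$ with $\alpha\subset a$.
A neighborhood of $d_i$ is a M\"obius band, so we can push $d_i$ off itself to a
smooth curve $c$ that crosses $d_i$ exactly once, away from $a\cap b$. We can
also prescribe the side on which $c$ passes the two corners of $d_i$. Choose
the inner side, that is, the quadrant between $\alpha$ and $\beta_i$. Then $c$
does not meet $a\cup b$ near the corners. Apart from its one crossing with
$d_i$, it meets $a\cup b$ only by crossing $b$ once near each point of $a\cap b$
interior to $\alpha$. There are at most $n-2$ such points. Hence $c$ is
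admissible, transversal to $a$ and $b$, and
$$
|a\cap c|\leq 1,\qquad |c\cap b|\leq n-1.
$$
Apply the induction hypothesis to $a,c$ and to $c,b$.
\end{proof}

\section{Induction on the genus}\label{sec.induction}

It remains to note that a map which respects an exceptional curve can be blown
down after an isotopy.

\begin{lem}\label{descent.lem}
A diffeomorphism $\phi\colon B_pS\to B_{p'}S'$ such that $\phi(E_p)=E_{p'}$ is
isotopic to the lift of a diffeomorphism $(S,p)\to(S',p')$.
\end{lem}

\begin{proof}
Using local coordinates at $p$ and $p'$, identify neighborhoods of both
exceptional curves with $B_0\R^2$. In polar coordinates this is the M\"obius
band $\R^2/\bigl((r,\theta)\sim(-r,\theta+\pi)\bigr)$. Near $r=0$, conjugate
$\phi$ by $(r,\theta)\mapsto(sr,\theta)$ and let $s\to0$. As in the uniqueness of
tubular neighborhoods, this deforms $\phi$ to a map
$$
(r,\theta)\mapsto\bigl(\rho(\theta)\,r,\ f(\theta)\bigr),
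$$
where $\rho>0$ has period $\pi$ and, for one choice of the sign, $\pm f'>0$ and
$f(\theta+\pi)=f(\theta)\pm\pi$. These conditions on $(\rho,f)$ are convex, so we
can deform further to $(r,\theta)\mapsto(r,\pm\theta)$. By the isotopy extension
theorem, $\phi$ is isotopic to a diffeomorphism that agrees near $E_p$ with the
lift of the identity or of a reflection of $\R^2$. Such a map descends to a
diffeomorphism $(S,p)\to(S',p')$.
\end{proof}

\begin{say}[Proof of (\ref{two.surf.thm}) and (\ref{main.thm})]
By (\ref{approx.cor}.2), it is enough to show that every diffeomorphism
$\phi\colon R\to R'$ of rational surfaces is approximable. If $R$ is $S^2$, $T$
or $\R\PP^2$, then $R'\cong R$ by (\ref{facts}.1), and we are done by
(\ref{facts}.2) and (\ref{approx.cor}.1).

So let $R$ be non-orientable of genus $g\geq2$, and assume the result for
non-orientable surfaces of genus $g-1$. Call a curve on a rational surface of
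genus $g$ {\it exceptional} if it is the exceptional curve of a blow-down to a
non-orientable rational surface. By (\ref{descent.lem}), the induction
hypothesis, and parts (3) and (1) of (\ref{approx.cor}), we have the following.
\begin{enumerate}
\item[($*$)] A diffeomorphism between rational surfaces of genus $g$ that maps
an exceptional curve onto an exceptional curve is approximable.
\end{enumerate}

By (\ref{facts}.1) there are exceptional curves $E\subset R$ and $E'\subset R'$.
The curves $E$ and $\phi^{-1}(E')$ are admissible, and after an isotopy of
$\phi$ they meet transversally. By (\ref{chain.prop}) they are joined by a chain
$$
E=c_0,\ c_1,\ \dots,\ c_m=\phi^{-1}(E')
$$
of successively adjacent curves. For $1\leq i\leq m$, (\ref{adj.defn}) gives a
rational surface $Z_i$ and a diffeomorphism
$$
\psi_i\colon R\to B_{x_i,y_i}Z_i\qquad\text{such that}\qquad
\psi_i(c_{i-1})=E_{x_i},\quad \psi_i(c_i)=E_{y_i}.
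$$
Both image curves are exceptional, since $B_{y_i}Z_i$ and $B_{x_i}Z_i$ are
rational and non-orientable. Set $\psi_0:=\id_R$ and $\psi_{m+1}:=\phi$.
For $0\leq i\leq m$, the map $\psi_{i+1}\circ\psi_i^{-1}$ sends the exceptional
curve $\psi_i(c_i)$ onto the exceptional curve $\psi_{i+1}(c_i)$, so it is
approximable by ($*$). Therefore
$$
\phi=(\psi_{m+1}\circ\psi_m^{-1})\circ\cdots\circ(\psi_1\circ\psi_0^{-1})
$$
is approximable. This proves (\ref{two.surf.thm}), and (\ref{main.thm}) is the
case where $R'=R$ and $\phi$ fixes the $q_i$. \qed
\end{say}

\end{document}
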